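\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bn}{\mathbf{n}}

\title[Local cohomology and algebraic proofs]{Local cohomology of $\FI^2$-modules and a linear gap theorem for algebraic proofs}
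\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply the local cohomology of $\FI^2$-modules to Nullstellensatz and polynomial calculus refutations in characteristic $p$. For a symmetric system of equations on $n$ points, we show that the existence of a refutation of degree $d$ is periodic in $n$, and that both the period and the onset of periodicity are linear in $d$. It follows that Riis's classification of the degrees of first-order principles holds with a linear gap, which answers a question he posed in 2008. The gaps known before were $\log n$ for Nullstellensatz and $\log\log n$ for polynomial calculus.
\end{abstract}

\maketitle

\section{Introduction}

A central task of algebraic proof complexity is to determine how hard it is to certify that a system of polynomial equations has no solution. The two basic kinds of certificate are the \emph{Nullstellensatz refutations} of \cite{BIKPP} and the \emph{polynomial calculus refutations} of \cite{CEI}, and both are measured by their degree. Many of the systems of interest, such as the pigeonhole and counting principles, come in \emph{uniform families} $\Phi(n)$. This means that the variables are indexed by tuples from an $n$-element set, and that the equations are given by symmetric rules which do not depend on $n$. Every first-order sentence gives such a family, whose $n$-th member asserts that the sentence has a model of size $n$.

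Over a field of characteristic $p$, the degree needed to refute $\Phi(n)$ can depend on the arithmetic of $n$. Ajtai \cite{A} proved that the solvability of a uniform family of linear equations eventually depends only on $n$ modulo a power of $p$. Kraj\'i\v{c}ek \cite{K} extended this to polynomial calculus, and obtained general lower bounds of order $\log n$ for Nullstellensatz and $\log\log n$ for polynomial calculus. Building on that work, Riis \cite{Ri} showed that the degree of a first-order principle behaves in one of four ways. In each of them the degree is eventually constant along certain residue classes, and is at least $l(n)$ elsewhere. Here $l(n)$ is again of order $\log n$ or $\log\log n$. Riis asked whether the classification remains true with $l(n) = n^{\Omega(1)}$, or even with $l(n) = \Omega(n)$. To our knowledge this question has remained open. In characteristic $0$, where the representations involved are semisimple, linear ranges go back to Riis and Sitharam \cite{RS}.

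We answer the stronger form of the question affirmatively, for both proof systems. The main tool is the theory of Li and Ramos \cite{LR}, in which the local cohomology of an $\FI^m$-module is computed by a complex of semi-induced modules that is exact up to $B$-torsion.

Throughout, $k$ is a field of characteristic $p > 0$. Fix one of the two proof systems, and write $\deg \Phi(\bn)$ for the least degree of a refutation of $\Phi(\bn)$, or $\infty$ if there is none. We allow $m$ sorts of indices, so that $\bn \in \N^m$.

\begin{thmab}\label{transfer}
Let $\Phi$ be a uniform family of width $w$ (see Definition \ref{uniform}), let $d \geq 0$, and let $q_d$ be the least power of $p$ exceeding $w(d+1)$. Suppose that $\bn \equiv \bn' \pmod{q_d}$, and that all coordinates of $\bn$ and $\bn'$ are at least $2w(d+1)$. Then
\[
\deg \Phi(\bn) \leq d \iff \deg \Phi(\bn') \leq d.
\]
\end{thmab}

\begin{thmab}\label{gap}
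Let $\Phi$ be a uniform family of width $w$ with one sort, and set $l(n) = \frac{n}{2w} - 1$. Then exactly one of the following holds:
\begin{enumerate}
\item $\deg \Phi(n)$ is bounded for $n \gg 0$;
\item $\deg \Phi(n) > l(n)$ for all $n$;
\item on some but not all of the residue classes modulo a certain power of $p$, the degree is eventually equal to a finite constant, and on the other classes it exceeds $l(n)$;
\item for infinitely many $d$ there are residue classes modulo $q_d$ on which the degree is eventually equal to $d$, and outside all such classes it exceeds $l(n)$.
\end{enumerate}
In the last three cases, $\deg \Phi(n) > \frac{n}{(p+2)w}$ for infinitely many $n$. In particular, if $\deg \Phi(n) = o(n)$, then $\deg \Phi(n) = O(1)$.
\end{thmab}

Both theorems rest on a study of one family, the \emph{bijection principle} $\mathrm{Bij}(n,n')$, which asserts that there is a bijection between sets of sizes $n$ and $n'$ (see Example \ref{examples}). For this family we obtain a sharper statement.

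\begin{thmab}\label{bij}
Let $1 \leq n < n'$, and let $q$ be the largest power of $p$ dividing $n'-n$. In both proof systems,
\[
\min\{q, \lceil n/2 \rceil + 1\} \leq \deg \mathrm{Bij}(n,n') \leq \min\{q, n+1\}.
\]
In particular, the degree is exactly $q$ whenever $n \geq 2q-3$.
\end{thmab}

For $q = p^{\ell}$, Beame and Riis \cite{BR} proved a Nullstellensatz lower bound of about $2^{\ell}$, assuming that $n$ is at least of order $(p+2)^{\ell}$. The term $\lceil n/2 \rceil + 1$ agrees with the lower bound for the ordinary pigeonhole principle in \cite{Ra,IPS}.

\begin{remark}
Theorem \ref{bij} shows that the modulus and the threshold in Theorem \ref{transfer} must both grow linearly in $d$. Symmetry is also essential. If the equations may refer to a fixed linear order on the indices, then one can write down the induction principle, whose Nullstellensatz degree is of order $\log n$ \cite{BP}.
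\end{remark}

The idea of the proof is to carry a refutation from one set to another along a \emph{design}, a linear functional which imitates a bijection on all small subsets. For polynomial calculus one needs more than the existence of designs: every design must extend to one of higher order. We show that the obstruction to extending lies in a second local cohomology module of an $\FI^2$-module, and that this module vanishes in a linear range.

Two earlier periodicity theorems are close in spirit to ours. Nagpal \cite{N} introduced complexes of semi-induced $\FI$-modules in order to prove periodicity in the cohomology of symmetric groups. Harman \cite{H} proved that certain truncated categories of modular representations of $\mathfrak{S}_n$ are periodic in $n$, in a linear range. His theorem may well give another route to a statement like Theorem \ref{transfer}. We do not use it, and we are not aware that it has been applied to Riis's question.

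The background we need is collected in Section 2, which covers:
\begin{itemize}
\item uniform families and their refutations (Section 2.1);
\item designs (Section 2.2);
\item $\FI^m$-modules and their local cohomology (Section 2.3).
\end{itemize}
Section 3 contains the main technical work, which is the extension theorem for designs. In Section 4 we deduce Theorems \ref{transfer}, \ref{gap} and \ref{bij}, and derive further lower bounds on degree and on size.

\section{Background}

\subsection{Basic definitions}

A \textbf{sorted set} $\bX$ is an $m$-tuple of disjoint finite sets, which we identify with its union. Injections between sorted sets are always assumed to preserve sorts.

Fix finitely many symbols $R$, each equipped with a finite list of sorts. The length of this list is the \textbf{arity} of $R$. Let $P(\bX)$ be the polynomial ring over $k$ in the variables $x_{R,\bar a}$, where $\bar a$ is a tuple of elements of $\bX$ of the sorts prescribed by $R$. The \textbf{support} of a monomial $M$ is the set $\supp M$ of elements appearing in its indices. If $\mu$ is an injection whose domain contains $\supp M$, we call $\mu(M)$ a \textbf{renaming} of $M$.

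\begin{definition}\label{uniform}
A \textbf{scheme} consists of a sorted set $C$ of parameters, finitely many monomials $M_l$ over some sorted set containing $C$, and scalars $\alpha_l \in k$. Given an injection $\gamma: C \rightarrow \bX$, let $\mathcal{O}_\gamma(M_l)$ be the set of monomials $\mu(M_l)$, where $\mu: C \cup \supp M_l \rightarrow \bX$ is an injection extending $\gamma$. We set
\[
f_\gamma = \sum_l \alpha_l \sum_{M \in \mathcal{O}_\gamma(M_l)} M \in P(\bX).
\]
A \textbf{uniform family} $\Phi$ is a finite collection of schemes. We write $\Phi(\bX)$ for the set of all the resulting polynomials $f_\gamma$, and call them \textbf{axioms}. If the sorts of $\bX$ have sizes $\bn$, we also write $\Phi(\bn)$. We say that $\Phi$ has \textbf{width} $w \geq 1$ if all arities, and all of the numbers $|C \cup \supp M_l|$, are at most $w$.
\end{definition}

\begin{example}\label{examples}
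The bijection principle has two sorts $X$ and $Y$, and variables $y_{ab}$ for $a \in X$ and $b \in Y$. Its axioms are
\[
y_{ab}^2 - y_{ab}, \qquad y_{ab}y_{ab'}, \qquad y_{ab}y_{a'b}, \qquad \sum_{b} y_{ab} - 1, \qquad \sum_{a} y_{ab} - 1,
\]
where $a \neq a'$ and $b \neq b'$.

Any first-order sentence is translated in a similar way. One adds Skolem functions to make it universal, and uses a Boolean variable for each statement $R(\bar a)$ or $F(\bar a) = b$. A function symbol contributes the axioms $\sum_b x_{F,\bar a,b} - 1$ and $x_{F,\bar a,b}x_{F,\bar a,b'}$ for $b \neq b'$. A clause contributes a product of factors $x$ and $1-x$. Separating cases according to which indices are equal, one obtains a uniform family.
\end{example}

\begin{definition}
A \textbf{Nullstellensatz refutation} expresses $1$ as a linear combination of products $Mf$, where $M$ is a monomial and $f$ is a non-zero axiom. We call these products its \textbf{lines}.

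A \textbf{polynomial calculus derivation} is a sequence of polynomials, also called lines. Each is an axiom, a linear combination of earlier lines, or the product of an earlier line with a variable. It is a \textbf{refutation} if it ends with $1$.

In either system, the \textbf{degree} is the largest degree of a monomial occurring in a line. The \textbf{breadth} is the largest size of the support of such a monomial.
\end{definition}

For a family of width $w$, a refutation of degree $d$ has breadth at most $wd$.

\subsection{Designs}

A \textbf{matching} between finite sets $X$ and $Y$ is a bijection $\mu$ from a subset $\dom \mu \subseteq X$ to a subset $\im \mu \subseteq Y$. We regard it as a set of edges $ab$. The following notion is the usual tool for Nullstellensatz lower bounds \cite{BCEIP,BR}, except that we do not normalize it.

\begin{definition}
A \textbf{design of order $r$} is a $k$-valued function $D$ on the matchings with at most $r$ edges, such that
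\begin{equation}\label{designeq}
\sum_{b' \notin \im \mu} D(\mu \cup ab') = D(\mu), \qquad \sum_{a' \notin \dom \mu} D(\mu \cup a'b) = D(\mu)
\end{equation}
whenever $|\mu| < r$, for all $a \notin \dom \mu$ and all $b \notin \im \mu$ respectively.

For sorted sets $\bX$ and $\bY$, a design of order $r$ is defined on the sort-preserving matchings with at most $r$ edges of each sort. We impose (\ref{designeq}) within every sort in which $\mu$ has fewer than $r$ edges.
\end{definition}

The space of designs between sorted sets is thus the tensor product of the spaces of designs for the individual sorts.

\begin{lemma}\label{condition}
Let $D$ be a design of order $r$, and let $\nu$ be a matching with at most $r$ edges.
\begin{enumerate}
\item If $S \supseteq \dom \nu$ and $|S| \leq r$, then the sum of $D(\mu)$ over all $\mu \supseteq \nu$ with domain $S$ is $D(\nu)$. The same holds with images in place of domains.
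\item Set $D^\nu(\mu) = D(\mu \cup \nu)$ if $\mu \cup \nu$ is a matching, and $D^\nu(\mu) = 0$ otherwise. Then $D^\nu$ is a design of order $r - |\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows by iterating (\ref{designeq}). For the second, consider the equation for $D^\nu$ attached to $\mu$ and $a$. If $\mu \cup \nu$ is not a matching, then all terms vanish. Suppose that it is one. If $a \in \dom \nu$, then only $b' = \nu(a)$ contributes, and it contributes $D(\mu \cup \nu)$. Otherwise the equation is the one for $D$ attached to $\mu \cup \nu$ and $a$. The equations attached to $b$ are symmetric.
\end{proof}

\subsection{$\FI^m$-modules and torsion}

An \textbf{$\FI^m$-module} is a functor from the category of sorted sets and injections to $k$-vector spaces. We will only need $m \leq 2$. Given a finite dimensional representation $U$ of $\mathfrak{S}_{r_1} \times \cdots \times \mathfrak{S}_{r_m}$, viewed as a functor on sorted sets of size $\mathbf{r}$ and bijections, one defines
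\[
M(U)(\bX) = \bigoplus_{\bZ \subseteq \bX \text{ of size } \mathbf{r}} U(\bZ).
\]
We call finite direct sums of such modules \textbf{induced}. A module is \textbf{semi-induced} if it has a finite filtration with induced quotients. When $U$ is a regular representation, $M(U)$ is projective, and every module is a quotient of a direct sum of these projectives.

Following \cite{LR}, an element of a module $V$ is \textbf{$B$-torsion} if some injection sends it to zero. These elements form a submodule $H^0_B(V)$. The right derived functors $H^i_B$ are the \textbf{local cohomology functors}. We write $V_\infty$ for the direct limit of $V([n],\ldots,[n])$ along the standard inclusions. The functor $V \mapsto V_\infty$ is exact, and $V_\infty = 0$ precisely when $V$ is $B$-torsion.

\begin{theorem}\label{known}
Let $V$ be a finitely generated $\FI^m$-module.
\begin{enumerate}
\item Every submodule of $V$ is finitely generated.
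\item If $V$ is semi-induced, then $H^i_B(V) = 0$ for all $i \geq 0$.
\item There is a finite complex $0 \rightarrow V \rightarrow F^{(0)} \rightarrow \cdots \rightarrow F^{(l)} \rightarrow 0$ with $B$-torsion cohomology, in which every $F^{(i)}$ is semi-induced.
\end{enumerate}
\end{theorem}

The first part is due to Sam and Snowden \cite{SS}, and the second is \cite[Proposition 3.8]{LR}. The third is due to Nagpal \cite{N} for $m=1$ and to Li and Yu \cite{LY} in general; see \cite[Theorem 2.13]{LR}.

We also need one numerical bound for $m = 1$. It is part of \cite[Theorem 2.10]{CMNR}, and rests on the regularity theorem of Church and Ellenberg \cite{CE}. It is stated there in terms of the stable degree, which over a field is the degree of the polynomial that eventually gives $\dim V([n])$.

\begin{theorem}\label{bound}
Let $V$ be a finitely generated $\FI$-module with $\dim V([n]) = O(n^j)$. Then $H^2_B(V)([n]) = 0$ for all $n > 2j-2$.
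\end{theorem}

\begin{corollary}\label{range}
Let $\phi: F \rightarrow F'$ be a map of induced $\FI^2$-modules, with $F$ generated in degree $(j,j)$. Then $H^0_B(\coker \phi) \cong H^2_B(\ker \phi)$. This module vanishes at $(X,Y)$ whenever $|X|, |Y| \geq 2j-1$.
\end{corollary}

\begin{proof}
By the second part of Theorem \ref{known},
\[
H^0_B(\coker \phi) \cong H^1_B(\im \phi) \cong H^2_B(\ker \phi).
\]
Now fix $Y$. Then $\phi(-,Y)$ is a map of induced $\FI$-modules whose source is generated in degree $j$. The same isomorphisms for $m=1$, together with Theorem \ref{bound}, show that its cokernel has no torsion in degrees at least $2j-1$. Thus enlarging $X$ acts injectively on $(\coker \phi)(X,Y)$ once $|X| \geq 2j-1$. The same is true in the second coordinate, and every morphism of $\FI^2$ is a composite of morphisms in the two coordinates.
\end{proof}

\section{Local cohomology and designs}

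\subsection{Disjoint products}

Our first use of Theorem \ref{known} is to show that, up to $B$-torsion, linear conditions on different parts of a configuration can be solved on disjoint sets of points.

\begin{definition}
The \textbf{disjoint product} of two $\FI^2$-modules is
\[
(V * W)(\bX) = \operatorname{colim}\, V(\bX') \otimes W(\bX''),
\]
where the colimit is over the poset of pairs of disjoint subsets $\bX', \bX'' \subseteq \bX$.
\end{definition}

This is the Day convolution for disjoint union. It is associative, symmetric, and right exact in each variable. Directly from the definition,
\begin{equation}\label{productformula}
(V * M(U))(\bX) = \bigoplus_{\bZ \subseteq \bX \text{ of size } \mathbf{r}} V(\bX \setminus \bZ) \otimes U(\bZ).
\end{equation}
In particular, products of induced modules are induced, and products of finitely generated modules are finitely generated.

\begin{proposition}\label{flat}
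If $W$ is finitely generated, then the functor $V \mapsto (V * W)_\infty$ is exact.
\end{proposition}

\begin{proof}
Fix $V$ and a resolution $P_\bullet \rightarrow V$ by sums of the projectives above. Set $L_i(W) = H_i((P_\bullet * W)_\infty)$. We must show that $L_i(W) = 0$ for $i \geq 1$.

By (\ref{productformula}), each functor $P_i * (-)$ is exact and preserves $B$-torsion modules. Hence the $L_i$ have long exact sequences, and all of them vanish on $B$-torsion modules. The same formula shows that for $i \geq 1$ they vanish on induced modules, and therefore on semi-induced modules.

Take the complex for $W$ given by Theorem \ref{known}. Let $W^c$ be the image of the map into $F^{(c)}$, and put $W^{l+1} = 0$. The surjections $W \rightarrow W^0$ and $F^{(c)}/W^c \rightarrow W^{c+1}$ have $B$-torsion kernels. For $i \geq 1$ we conclude that
\[
L_i(W) \cong L_i(W^0) \cong L_{i+1}(W^1) \cong \cdots \cong L_{i+l+1}(W^{l+1}) = 0. \qedhere
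\]
\end{proof}

\begin{corollary}\label{separate}
For $c = 1,2,3$, let $\phi_c: V_c \rightarrow V'_c$ be a map of finitely generated $\FI^2$-modules with kernel $K_c$. Suppose that an element of $(V_1 * V_2 * V_3)_\infty$ is killed by $\phi_1 * 1 * 1$, by $1 * \phi_2 * 1$, and by $1 * 1 * \phi_3$. Then it is a sum of products $z_1z_2z_3$, where $z_c \in K_c(\bX_c)$ and the sets $\bX_1, \bX_2, \bX_3$ are pairwise disjoint.
\end{corollary}

\begin{proof}
The $K_c$ are finitely generated by Theorem \ref{known}. By Proposition \ref{flat}, the element comes from $(K_1 * V_2 * V_3)_\infty$. By the same proposition, $(K_1 * V'_2 * V_3)_\infty$ injects into $(V_1 * V'_2 * V_3)_\infty$. The lifted element is therefore still killed by $\phi_2$, and so it comes from $(K_1 * K_2 * V_3)_\infty$. Repeating this once more, we find that it comes from $(K_1 * K_2 * K_3)_\infty$.
\end{proof}

\subsection{Marginals of matchings}

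To extend a design from order $j-1$ to order $j$, one has to find a function on $j$-edge matchings with prescribed partial sums. In this section we determine all of the conditions that such partial sums must satisfy.

\begin{definition}
A \textbf{marked matching} on $(X,Y)$ is a triple $(\mu,S,T)$, where $\mu$ is a matching, $S \subseteq X \setminus \dom \mu$, and $T \subseteq Y \setminus \im \mu$. Its \textbf{type} is $(i,s,t) = (|\mu|,|S|,|T|)$, and its \textbf{weight} is $2i+s+t$.

Let $F_{i,s,t}(X,Y)$ be the space of $k$-valued functions on the marked matchings of type $(i,s,t)$. With extension by zero, this is an induced $\FI^2$-module generated in degree $(i+s,i+t)$. We write the indicator function of $(\mu,S,T)$ as the monomial
\[
\prod_{ab \in \mu} y_{ab} \prod_{a \in S} \xi_a \prod_{b \in T} \eta_b.
\]
Multiplication of monomials identifies $F_{i,0,0} * F_{0,s,0} * F_{0,0,t}$ with $F_{i,s,t}$.
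\end{definition}

Fix $j \geq 1$. We call a type, or a marked matching of that type, \textbf{admissible} if $i+s+t \leq j$ and $i < j$. Let $\theta$ be the substitution
\[
y_{ab} \mapsto y_{ab} + \xi_a + \eta_b + 1.
\]
The \textbf{marginal map} is the map of induced modules
\[
\partial_j: F_{j,0,0} \rightarrow \bigoplus_{(i,s,t) \text{ admissible}} F_{i,s,t}, \qquad \partial_j f = \theta(f) - f.
\]
Explicitly, $(\partial_j f)(\mu,S,T)$ is the sum of $f(\nu)$ over those $j$-edge matchings $\nu \supseteq \mu$ which cover $S$ and $T$ and have no edge from $S$ to $T$. We set $Z_j = \ker \partial_j$, and $Z_0 = F_{0,0,0}$.

\begin{definition}
A function $g$ on the admissible marked matchings is \textbf{consistent} if it satisfies the equations
\begin{align}
g(\mu, S \sqcup a, T) &= \sum_{b \notin T \cup \im \mu} g(\mu \cup ab, S, T), \label{R1}\\
g(\mu, S, T \sqcup b) &= \sum_{a \notin S \cup \dom \mu} g(\mu \cup ab, S, T), \label{R2}\\
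\sum_{|S'| = v} g(\mu, S \sqcup S', T) &= \binom{u}{v} g(\mu,S,T), \label{R3}\\
\sum_{|T'| = v} g(\mu, S, T \sqcup T') &= \binom{u}{v} g(\mu,S,T). \label{R4}
\end{align}
Here $u = j - |\mu| - |S| - |T|$ and $v \geq 1$. The set $S'$ avoids $S \cup \dom \mu$, and $T'$ avoids $T \cup \im \mu$. Each equation is imposed whenever the types on both of its sides are admissible.
\end{definition}

Extension by zero preserves these equations, so the consistent functions form an $\FI^2$-module $G_j$.

Every function $\partial_j f$ is consistent. For (\ref{R1}), one sorts the matchings $\nu$ by the partner of $a$. For (\ref{R3}), note that a matching $\nu$ contributing to $(\mu,S,T)$ has exactly $u$ edges which lie outside $\mu$ and meet neither $S$ nor $T$. It contributes to $(\mu,S \sqcup S',T)$ precisely when $S'$ is covered by these edges. The other two equations are symmetric.

\begin{lemma}\label{kernel}
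A function $f \in F_{j,0,0}$ lies in $Z_j$ as soon as $\partial_j f$ vanishes on the types $(j-1,1,0)$ and $(j-1,0,1)$.
\end{lemma}

\begin{proof}
If $i+s+t = j$, then repeated use of (\ref{R1}) and (\ref{R2}) writes each value of type $(i,s,t)$ as a sum of values of the two given types. If $i+s+t < j$, then (\ref{R3}) with $v = u$ reduces us to the previous case.
\end{proof}

\begin{theorem}\label{obstruction}
There is an isomorphism $G_j / \im \partial_j \cong H^2_B(Z_j)$. In particular, if $|X|, |Y| \geq 2j-1$, then every consistent function on $(X,Y)$ is of the form $\partial_j f$.
\end{theorem}

\begin{proof}
By Corollary \ref{range}, it suffices to show that $G_j/\im \partial_j$ is the $B$-torsion submodule of $\coker \partial_j$. One containment is clear, because a function is consistent if its extension by zero is. For the other, we must show that every $g \in (G_j)_\infty$ lies in $(\im \partial_j)_\infty$. We are thus working with finitely supported functions, and have infinitely many unused points on each side.

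Suppose that $g$ vanishes in all weights less than $e$. We will subtract an element of $(\im \partial_j)_\infty$ so that it vanishes in weight $e$ as well. As there are finitely many admissible weights, this will finish the proof.

Let $g'$ be the component of $g$ of some admissible type $(i,s,t)$ of weight $e$. Consider the maps
\begin{gather*}
\phi_1: F_{i,0,0} \rightarrow F_{i-1,1,0} \oplus F_{i-1,0,1},\\
\phi_2: F_{0,s,0} \rightarrow \bigoplus_{s' < s} F_{0,s',0}, \qquad \phi_3: F_{0,0,t} \rightarrow \bigoplus_{t' < t} F_{0,0,t'}.
\end{gather*}
The first consists of two components of $\partial_i$, and is zero if $i = 0$. The other two send a set to the sum of its proper subsets. Since $g$ vanishes in lower weights, (\ref{R1}) and (\ref{R2}) say that $\phi_1 * 1 * 1$ kills $g'$. Likewise, (\ref{R3}) and (\ref{R4}) say that $1 * \phi_2 * 1$ and $1 * 1 * \phi_3$ kill $g'$. We may therefore apply Corollary \ref{separate}, and we are free to enlarge the three disjoint sets which it provides.

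The kernel of $\phi_1$ is $Z_i$, by Lemma \ref{kernel}. On a set with $n \geq 2s$ elements, the kernel of $\phi_2$ is the Specht module for $(n-s,s)$. This is James's kernel intersection theorem \cite[Corollary 17.18]{J}, which holds over any field. That kernel is thus spanned by the products $\prod_{l=1}^s (\xi_{a_l} - \xi_{a'_l})$ on $2s$ distinct points, and similarly for $\phi_3$. It follows that $g'$ is a sum of terms
\begin{equation}\label{term}
z \cdot \prod_{l=1}^s (\xi_{a_l} - \xi_{a'_l}) \cdot \prod_{l=1}^t (\eta_{b_l} - \eta_{b'_l}),
\end{equation}
where $z \in (Z_i)_\infty$ and no two factors involve a common point.

Given such a term, set $u = j-i-s-t$. Choose distinct unused points $c_l, c'_l$ on the second side and $d_l, d'_l$ on the first, and define
\[
f = z \cdot \prod_{l=1}^s (y_{a_lc_l} - y_{a'_lc_l}) \cdot \prod_{l=1}^t (y_{d_lb_l} - y_{d_lb'_l}) \cdot \prod_{l=1}^u y_{d'_lc'_l} \in (F_{j,0,0})_\infty.
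\]
The substitution $\theta$ is multiplicative, and $\theta(z) = z$. When it is applied to the other factors, the terms of lowest weight are $\xi_{a_l} - \xi_{a'_l}$, $\eta_{b_l} - \eta_{b'_l}$, and $1$, respectively. Hence $\partial_j f$ is equal to (\ref{term}) plus terms of weight greater than $e$. Subtracting these elements, for all terms and all types of weight $e$, completes the inductive step.
\end{proof}

\begin{remark}
Correcting one level at a time by products of differences is the classical way to construct integral designs \cite{GJ}. The argument above makes no attempt to control how many new points it uses. The vanishing of local cohomology shows afterwards that $2j-1$ points on each side were enough.
\end{remark}

\subsection{The extension theorem}

Nothing so far has depended on the characteristic, or on any relation between $|X|$ and $|Y|$. Both enter through a single binomial coefficient.

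\begin{theorem}\label{extension}
Let $q > r$ be a power of $p$. Let $\bX$ and $\bY$ be sorted sets whose sizes are congruent modulo $q$, and whose sorts all have at least $2r-1$ elements. Then every design of order at most $r$ between $\bX$ and $\bY$ extends to a design of order $r$. In particular, there is a design of order $r$ with $D(\emptyset) = 1$.
\end{theorem}

\begin{proof}
A tensor product of surjections is surjective, so we may assume that there is one sort. Write $|X| = n$ and $|Y| = n'$. It suffices to extend a design $D$ of order $j-1$ to order $j$, where $1 \leq j \leq r$.

For an admissible marked matching, define
\[
E(\mu,S,T) = \sum_{\kappa} (-1)^{|\kappa|} D(\mu \cup \kappa),
\]
where $\kappa$ runs over the matchings between $S$ and $T$. This makes sense because every admissible type satisfies $i + \min\{s,t\} \leq j-1$.

We first check that $E$ satisfies (\ref{R1}). In that equation the type $(|\mu|+1,|S|,|T|)$ is admissible, so $|\mu \cup \kappa| \leq j-2$ for every matching $\kappa$ between $S$ and $T$. By (\ref{designeq}),
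\[
D(\mu \cup \kappa) - \sum_{b \in T \setminus \im \kappa} D(\mu \cup \kappa \cup ab) = \sum_{b \notin T \cup \im \mu} D(\mu \cup ab \cup \kappa).
\]
Multiplying by $(-1)^{|\kappa|}$ and summing over $\kappa$ gives (\ref{R1}) for $E$. By symmetry, $E$ also satisfies (\ref{R2}).

Suppose that $(\mu,S,T)$ is admissible and $|\mu| + |T| \leq j-1$. Applying (\ref{R2}) once for each element of $T$, we obtain
\begin{equation}\label{unfold}
E(\mu,S,T) = \sum_\lambda D(\mu \cup \lambda),
\end{equation}
where $\lambda$ runs over the matchings with image $T$ whose domain avoids $S \cup \dom \mu$. Write $e = |\mu|+|S|+|T|$, and let $1 \leq v \leq j-e$. Then (\ref{unfold}) applies both to $(\mu,S,T)$ and to each $(\mu,S \sqcup S',T)$ with $|S'| = v$. Counting the sets $S'$ which avoid a given $\lambda$, we find that
\begin{equation}\label{count}
\sum_{|S'| = v} E(\mu,S \sqcup S',T) = \binom{n-e}{v} E(\mu,S,T).
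\end{equation}
The symmetric identity holds with $n'$ in place of $n$.

For every admissible marked matching, again with $e = |\mu|+|S|+|T|$, we now set
\[
g(\mu,S,T) = \binom{n-e}{j-e} E(\mu,S,T) = \binom{n'-e}{j-e} E(\mu,S,T).
\]
The two expressions agree in $k$ by Lucas's theorem, since $n \equiv n' \pmod q$ and $j-e < q$. Equations (\ref{R1}) and (\ref{R2}) hold for $g$, because $e$ is the same on both of their sides. Equation (\ref{R3}) follows from the first expression for $g$, from (\ref{count}), and from the identity
\[
\binom{n-e-v}{j-e-v}\binom{n-e}{v} = \binom{j-e}{v}\binom{n-e}{j-e}.
\]
Equation (\ref{R4}) follows in the same way from the second expression.

Thus $g$ is consistent, and Theorem \ref{obstruction} gives $g = \partial_j f$ for some function $f$ on $j$-edge matchings. For $|\mu| = j-1$ we have
\[
\sum_{b \notin \im \mu} f(\mu \cup ab) = g(\mu,\{a\},\emptyset) = D(\mu),
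\]
and likewise on the other side. Hence $f$ extends $D$ to a design of order $j$.
\end{proof}

\section{Designs and the degree of refutations}

\subsection{Theorem \ref{bij} and the bijection principle}

We begin with the bijection principle, where the role of the extension theorem is easiest to see.

\begin{proof}[Proof of Theorem \ref{bij}]
A Nullstellensatz refutation yields a polynomial calculus refutation of the same degree. It is therefore enough to prove the lower bound for polynomial calculus and the upper bound for Nullstellensatz.

Let $r = \min\{q-1, \lceil n/2 \rceil\}$, so that Theorem \ref{extension} applies. A design $D$ of order $r$ defines a linear functional on polynomials of degree at most $r$. It sends a monomial to the value of $D$ on its set of edges if that set is a matching, and to $0$ otherwise.

We claim that every line of a derivation of degree at most $r$ is killed by every design of order $r$. This holds for axioms, and it is preserved by linear combinations. Suppose that $y_{ab}g$ is derived from $g$. Then $\deg g \leq r-1$, and $D(y_{ab}g) = D^{ab}(g)$. The design $D^{ab}$ extends to order $r$, so it kills $g$ by induction. This proves the claim. As there is a design with $D(1) = 1$, no refutation has degree at most $r$.

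For the upper bound, write $y_\mu = \prod_{ab \in \mu} y_{ab}$, and let $T \subseteq Y$. The polynomial $\prod_{b \in T} (\sum_a y_{ab}) - 1$ is a linear combination of products $Mf$ of degree at most $|T|$, with $f$ an axiom. Using the axioms $y_{ab}y_{ab'}$, so is
\[
\sum_{\im \mu = T} y_\mu - 1.
\]
For $|T| = n+1$ the sum is empty, and we have a refutation of degree $n+1$.

Summing instead over all $T$ of size $q$, we obtain $\sum_{|\mu| = q} y_\mu - \binom{n'}{q}$ in degree at most $q$. By symmetry we also obtain $\sum_{|\mu| = q} y_\mu - \binom{n}{q}$. By Lucas's theorem, $\binom{n'}{q} - \binom{n}{q} \equiv (n'-n)/q \not\equiv 0 \pmod p$, so the difference of the two gives a refutation.
\end{proof}

\subsection{The proof of Theorem \ref{transfer}}

We prove a version which keeps track of both degree and breadth. Theorem \ref{transfer} is the case $h = wd$, applied in both directions.

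\begin{theorem}\label{fullversion}
Let $\Phi$ have width $w$, let $h \geq 0$, and set $r = h+w$. Let $\bX$ and $\bY$ be as in Theorem \ref{extension}. If $\Phi(\bX)$ has a refutation of degree at most $d$ and breadth at most $h$, then so does $\Phi(\bY)$, in the same proof system.
\end{theorem}

\begin{definition}
Let $D$ be a design between $\bX$ and $\bY$. For a monomial $M \in P(\bX)$ such that $|\supp M|$ is at most the order of $D$, the \textbf{transport} of $M$ is
\[
\tau_D(M) = \sum_{\dom \mu = \supp M} D(\mu)\, \mu(M) \in P(\bY).
\]
We extend $\tau_D$ linearly.
\end{definition}

By Lemma \ref{condition}, one may equally well sum over the matchings whose domain is any fixed set containing $\supp M$, provided that its size is at most the order of $D$.

\begin{lemma}\label{transport}
Let $D$ be a design.
\begin{enumerate}
\item If $|\supp M| + |\supp M'|$ is at most the order of $D$, then
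\[
\tau_D(MM') = \sum_{\dom \nu = \supp M} \nu(M)\, \tau_{D^\nu}(M').
\]
\item If $D$ has order at least $w$, then every axiom $f_\gamma$ satisfies
\[
\tau_D(f_\gamma) = \sum_{\dom \nu = \gamma(C)} D(\nu)\, f_{\nu\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A matching with domain $\supp MM'$ is the same thing as a pair of matchings, with domains $\supp M$ and $\supp M'$, whose union is a matching. This gives the first formula.

For the second, we may assume that the scheme has a single monomial $M_1$, with coefficient $1$. Then $\tau_D(f_\gamma)$ is the sum of $D(\mu)\mu(M)$ over the pairs $(M,\mu)$ with $M \in \mathcal{O}_\gamma(M_1)$ and $\dom \mu = \gamma(C) \cup \supp M$. Consider those pairs for which $\mu$ restricts to a given $\nu$ on $\gamma(C)$. The assignment $(M,\mu) \mapsto (\mu(M),\mu)$ is a bijection from them to the pairs $(M',\mu)$ with
\[
M' \in \mathcal{O}_{\nu\gamma}(M_1), \qquad \mu \supseteq \nu, \qquad \im \mu = \nu\gamma(C) \cup \supp M'.
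\]
For fixed $M'$, the sum of $D(\mu)$ over these $\mu$ is $D(\nu)$, by Lemma \ref{condition}. Hence these pairs contribute $D(\nu)f_{\nu\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fullversion}]
Call a polynomial \emph{small} if each of its monomials has degree at most $d$ and support of size at most $h$. We first record an observation. Suppose that $Mf_\gamma$ is small, where $|\supp M| \leq h$, and let $\nu$ be a matching with domain $\supp M \cup \gamma(C)$. Then $\nu(M)f_{\nu\gamma}$ is small. Indeed, let $M'$ occur in $f_{\nu\gamma}$. Every sort of $\bX$ has at least $h+w$ elements, so $\nu^{-1}$ extends injectively over $\supp M'$. This extension renames $M'$ to a monomial with the same coefficient in $f_\gamma$, and hence renames $\nu(M)M'$ to a monomial of $Mf_\gamma$.

Consider a Nullstellensatz refutation of $\Phi(\bX)$ with small lines. By Theorem \ref{extension}, there is a design $D$ of order $r$ with $\tau_D(1) = 1$. For each line $Mf_\gamma$ we have $|\supp M| \leq h$, and the two parts of Lemma \ref{transport} give
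\[
\tau_D(Mf_\gamma) = \sum_{\dom \nu = \supp M \cup \gamma(C)} D(\nu)\, \nu(M) f_{\nu\gamma}.
\]
The products on the right are small by our observation. Applying $\tau_D$ to the refutation therefore gives the required refutation of $\Phi(\bY)$.

Next, consider a polynomial calculus refutation of $\Phi(\bX)$ with small lines. Let $\Lambda \subseteq P(\bY)$ be the vector space of polynomials which can be derived from $\Phi(\bY)$ using small lines. We claim that $\tau_D(g) \in \Lambda$ for every line $g$ and \emph{every} design $D$ of order $r$.

For axioms, this follows from Lemma \ref{transport} and our observation with $M = 1$. It is preserved by linear combinations. Suppose that the line $xg$ is derived from $g$. Since $|\supp x| \leq w$, we have
\[
\tau_D(xg) = \sum_{\dom \nu = \supp x} \nu(x)\, \tau_{D^\nu}(g).
\]
Each $D^\nu$ has order at least $h$. By Theorem \ref{extension} it extends to a design of order $r$, and extending it does not change $\tau_{D^\nu}(g)$. By induction, $\tau_{D^\nu}(g) \in \Lambda$. Moreover, $D^\nu(\mu) = 0$ unless $\mu \cup \nu$ is a matching, so every monomial of $\nu(x)\tau_{D^\nu}(g)$ is a renaming of a monomial of $xg$. This product is therefore small, and so it lies in $\Lambda$.

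This proves the claim. Taking $g = 1$ and $D(\emptyset) = 1$, we conclude that $1 \in \Lambda$.
\end{proof}

\subsection{Theorem \ref{gap} and its consequences}

For the rest of the paper, all families have one sort.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $U_d \subseteq \N$ be the union of those residue classes modulo $q_d$ on which $\deg \Phi(n) \leq d$ for all large $n$. Since $q_d$ divides $q_{d+1}$, we have $U_0 \subseteq U_1 \subseteq \cdots$. The inequality $d \leq l(n)$ is equivalent to $n \geq 2w(d+1)$. Whenever it holds, Theorem \ref{transfer} gives
\[
\deg \Phi(n) \leq d \iff n \in U_d.
\]
Thus the degree is eventually equal to $d$ on $U_d \setminus U_{d-1}$, where $U_{-1} = \emptyset$, and it exceeds $l(n)$ outside $\bigcup_d U_d$.

If the chain $(U_d)$ stabilizes at $\N$, at the empty set, or at some other set, then we are in case (1), (2), or (3), respectively. If it does not stabilize, then we are in case (4). The four cases are plainly exclusive.

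Outside of case (1), each $U_d$ misses a residue class modulo $q_d$. As $q_d \leq pw(d+1)$, this class contains an integer $n$ with
\[
2w(d+1) \leq n < (p+2)w(d+1).
\]
For this $n$ we have $\deg \Phi(n) \geq d+1 > n/((p+2)w)$. Letting $d$ grow proves the last assertions.
\end{proof}

Linear lower bounds can now be proved simply by exhibiting solutions of other sizes.

\begin{corollary}\label{models}
Let $\Phi$ have width $w$, and fix $n$. Suppose that for every power $q$ of $p$ there is some $n' \geq n$, with $n' \equiv n \pmod q$, such that $\Phi(n')$ has a solution. Then $\deg \Phi(n) > \frac{n}{2w} - 1$.
\end{corollary}

\begin{proof}
By Theorem \ref{transfer}, a refutation of degree $d \leq \frac{n}{2w} - 1$ would give a refutation of one of the solvable systems $\Phi(n')$.
\end{proof}

\begin{example}
Consider the sentence which describes two equivalence relations, each with at least two classes, such that every class of the first meets every class of the second in exactly one point. It has a model of size $n$ precisely when $n$ is composite. Taking $n' = n(q+1)$, we see that for prime $n$ every polynomial calculus refutation has degree $\Omega(n)$. For systems encoding compositeness, the bound obtained in \cite{K} is $\Omega(\log\log n)$.

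Similarly, by Dirichlet's theorem, refuting the existence of a field with $n$ elements requires degree $\Omega(n)$ whenever $p \nmid n$. Applied to partitions into blocks of a fixed size prime to $p$, the corollary recovers the linear lower bound for counting principles of \cite{BGIP}.
\end{example}

Finally, the control of breadth in Theorem \ref{fullversion} gives exponential lower bounds on \textbf{size}, the total number of monomials in the lines of a refutation. We use relativization and random restrictions, as Dantchev and Riis \cite{DR} did for resolution.

\begin{definition}
Suppose that $\Phi$ contains the Boolean axiom $x^2 - x$ for every variable. Its \textbf{relativization} $\Phi^{\mathrm{rel}}$ has additional variables $\rho_a$ and $\epsilon_a$, and the following axioms:
\begin{enumerate}
\item the Boolean axioms for all variables;
\item the polynomial $\sum_a \rho_a\epsilon_a - 1$;
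\item for each $f_\gamma$, the polynomial obtained by multiplying each of its monomials $M$ by $\prod_{a \in \gamma(C) \cup \supp M} \rho_a$.
\end{enumerate}
Thus $\Phi^{\mathrm{rel}}$ asserts that $\Phi$ has a solution on some non-empty subset.
\end{definition}

\begin{corollary}
Let $\Phi$ contain the Boolean axioms. Then either the polynomial calculus degree of $\Phi(n)$ is bounded for $n \gg 0$, or every polynomial calculus refutation of $\Phi^{\mathrm{rel}}(N)$ has size $2^{\Omega(N)}$.
\end{corollary}

\begin{proof}
Assume that the first alternative fails, and let $N$ be large. Set $r = \lfloor N/(2p+4) \rfloor$ and $h = r-w$. Reducing every line modulo the Boolean axioms turns a refutation of breadth at most $h$ into one whose degree is bounded in terms of $h$ and $\Phi$. Hence there are arbitrarily large $n$ for which $\Phi(n)$ has no refutation of breadth at most $h$. By Theorem \ref{fullversion}, there is such an $n$ with $2r \leq n \leq (p+2)r \leq N/2$.

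Take a refutation of $\Phi^{\mathrm{rel}}(N)$, and choose an $n$-element subset $X \subseteq [N]$ uniformly at random. Set $\rho$ equal to the indicator function of $X$, and $\epsilon$ equal to that of one point of $X$. Give independent uniform values in $\{0,1\}$ to those variables of $\Phi$ whose support is not contained in $X$. Each axiom becomes either zero or an axiom of $\Phi(X)$, so we obtain a refutation of $\Phi(X)$.

Consider a monomial of the original refutation, and let $S$ be the support of its part in the variables of $\Phi$. At least $|S \setminus X|/w$ of its variables receive random values. Put $\beta = 2^{-1/w}$. The monomial survives with probability at most
\[
\mathbb{E}\big[\beta^{|S \setminus X|}\big] = \mathbb{E}\Big[\prod_{a \in S} \big(\beta + (1-\beta)\mathbf{1}_{a \in X}\big)\Big] \leq \Big(\frac{1+\beta}{2}\Big)^{|S|}.
\]
The inequality holds because a given $c$-element set lies in $X$ with probability at most $2^{-c}$. If the size were less than $(2/(1+\beta))^h$, then some choice would kill every monomial with $|S| > h$. This would leave a refutation of $\Phi(X)$ of breadth at most $h$, contrary to the choice of $n$.
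\end{proof}

\end{document}
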